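\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{definition}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{problem}{Problem}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sr}{\operatorname{srank}_4}
\newcommand{\minroot}{\operatorname{minroot}}

\title{Optimal Restricted Invertibility for Continuous Matrix Functions via Interlacing Polynomials and Volume Sampling}
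\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns the Bourgain--Tzafriri restricted invertibility theorem for a matrix $\bA(t)$ that depends continuously on a real parameter. Suppose that $\bA(t)$ has $n$ columns of unit length and spectral norm at most $\Lambda$. Fan, Montemurro, Motakis, Praveen, Rusonik, Skoufranis and Tobin showed that $\bA(t)$ is bounded below on a continuous family of subspaces obtained by joining coordinate subspaces. Their subspaces have dimension of order $n/\Lambda^4$, whereas the optimal order for a single matrix is $n/\Lambda^2$. We close this gap. With $s=n/\Lambda^2$, we show that one can maintain $(1-\eps)s-O(\log s)$ columns, exchanging one column at a time, so that their least singular value never falls below $\eps/7$. For subspaces of the exact form used by Fan et al., we obtain half of this dimension. Both leading constants are optimal, and so is the bound $\eps/7$ up to a factor of $7$. The proof uses an expected characteristic polynomial to show that volume sampling rarely produces many small singular values. The subsets with few small singular values then have a giant connected component, which can be followed as $t$ varies, and interlacing polynomials remove the small singular values that remain.
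\end{abstract}

{\small\textbf{Mathematics Subject Classification:} 15A60, 46B07, 60J10}

\section{Introduction}

The restricted invertibility theorem of Bourgain and Tzafriri \cite{BT87} says that a matrix with $n$ unit columns and norm at most $\Lambda$ is bounded below, by an absolute constant, on a coordinate subspace of dimension proportional to $n/\Lambda^2$. It is a basic tool in Banach space geometry and in column subset selection. If the matrix changes with time, the theorem gives a good set of columns at each moment. It says nothing about how the sets at different moments are related, and it gives no way to pass from one set to the next without losing invertibility. In this paper we show that such a passage is always possible, with almost as many columns as the static theorem provides.

\subsection{Continuous Restricted Invertibility}

Let $\bA:\R\to\R^{d\times n}$ be continuous, with columns of unit length, and let $\Lambda=\sup_t\|\bA(t)\|_2$. In general no fixed set of two or more columns works for all $t$. For example, start from the identity matrix, rotate the $i$-th column onto the $j$-th column and back, and repeat this for all pairs $i\ne j$. Then $\Lambda=\sqrt2$, and every two columns coincide at some time.

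The selected subspace therefore has to move. A continuous path of coordinate subspaces is constant, so some intermediate subspaces must be allowed. Fan et al.\ \cite{Fan22} use the following class, in which $\be_1,\dots,\be_n$ is the standard basis of $\R^n$.

\begin{definition}\label{def:qcc}
An $m$-dimensional subspace $U\subset\R^n$ is a \emph{quadratic convex combination of disjoint basis vectors} if there are disjoint sets $\{i_1<\dots<i_m\}$ and $\{j_1<\dots<j_m\}$ and a number $\lambda\in[0,1]$ such that
\[
U=\operatorname{span}\big\{\sqrt{1-\lambda}\,\be_{i_l}+\sqrt{\lambda}\,\be_{j_l}:\ 1\le l\le m\big\}.
\]
\end{definition}

They prove two theorems. With no restriction on the form of the subspaces, $\bA(t)$ is bounded below on a continuous family of dimension of order $n/\Lambda^2$. For subspaces as in Definition \ref{def:qcc}, which keep the coordinate structure of the Bourgain--Tzafriri theorem, they reach only the order $n/\Lambda^4$. They point out that this second bound misses the optimal order, which leaves the following problem.

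\begin{problem}[Continuous Restricted Invertibility]\label{pr:main}
Are there absolute constants $c_1,c_2>0$ with the following property? For every $n\ge 2$ and every continuous $\bA:\R\to\R^{n\times n}$ with unit columns, there is a continuous family $U(t)$ of quadratic convex combinations of disjoint basis vectors such that
\[
\dim U(t)\ge c_1\cdot\frac{n}{\Lambda^2}
\qquad\text{and}\qquad
\|\bA(t)\bv\|\ge c_2\|\bv\|\quad\text{for all }t\in\R,\ \bv\in U(t).
\]
\end{problem}

\subsection{Contributions}

We answer Problem \ref{pr:main} affirmatively and in a sharp form. Our results do not require unit columns, and we state them in terms of the stable rank
\[
\sr(\bA):=\frac{\|\bA\|_{\rm F}^4}{\|\bA^{\rm T}\bA\|_{\rm F}^2},
\qquad\text{which satisfies}\qquad
\frac{\|\bA\|_{\rm F}^2}{\|\bA\|_2^2}\le\sr(\bA)\le\operatorname{rank}(\bA).
\]
For $s\ge1$ and $\eps\in(0,1)$, set
\begin{equation}\label{eq:M}
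M(s,\eps):=(1-\eps)s-4\log_2 s-14 .
\end{equation}
We write $[n]=\{1,\dots,n\}$, and $\bA_{:,S}$ is the submatrix formed by the columns with indices in $S$. A \emph{partition of $\R$} is a strictly increasing sequence $(t_k)_{k\in\mathbb Z}$ with $t_k\to\pm\infty$ as $k\to\pm\infty$.

Our main theorem provides well invertible column sets in which each set shares almost $(1-\eps)s$ elements with the next one.

\begin{theorem}\label{thm:main}
Let $s\ge1$ and $\eps\in(0,1)$ satisfy $M(s,\eps)\ge1$. Let $\bA:\R\to\R^{d\times n}\setminus\{\mathbf 0\}$ be continuous, with $\sr(\bA(t))\ge s$ for all $t$. Then there are a partition $(t_k)$ of $\R$ and sets $S_k\subset[n]$ such that, for every $k\in\mathbb Z$, we have $|S_k\cap S_{k+1}|\ge M(s,\eps)$ and
\begin{equation}\label{eq:main}
\sigma_{\min}\big(\bA(t)_{:,S_k}\big)\ge\frac{\eps}{7}\cdot\frac{\|\bA(t)\|_{\rm F}}{\sqrt n}
\qquad\text{for all }t\in[t_k,t_{k+1}].
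\end{equation}
\end{theorem}

The bounds do not depend on the modulus of continuity of $\bA$. The proof also applies, without change, to complex matrices.

Interlacing polynomials certify the existence of one good set, and they give no information on whether good sets are connected to each other. We therefore work first with a weaker property, namely that a set has only a few small singular values. Section \ref{sec:poly} shows that this property holds with high probability under a regularized form of volume sampling, and deduces that most sets with the property lie in one connected component of the exchange graph. The components belonging to nearby times must intersect. Section \ref{sec:main} follows a path through these components and uses interlacing polynomials to discard a few columns from each set on the path.

\subsubsection{Continuous Families of Subspaces}

The large overlaps in Theorem \ref{thm:main} leave room to rotate from one set into the next.

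\begin{theorem}\label{thm:subspaces}
Under the assumptions of Theorem \ref{thm:main}, let $1\le m\le M(s,\eps)$ be an integer. There is a continuous function $\bW:\R\to\R^{n\times m}$ with orthonormal columns such that
\begin{equation}\label{eq:W}
\sigma_{\min}\big(\bA(t)\bW(t)\big)\ge\frac{\eps}{7}\cdot\frac{\|\bA(t)\|_{\rm F}}{\sqrt n}\qquad\text{for all }t\in\R .
\end{equation}
Moreover, $\bW$ can be chosen in either of the following forms.
\begin{enumerate}[{\rm (i)}]
\item For each $t$, at least $m-1$ columns of $\bW(t)$ are standard basis vectors, and the remaining column has at most two nonzero entries.
\item Provided that $2m\le M(s,\eps)$, the range of each $\bW(t)$ is a quadratic convex combination of disjoint basis vectors.
\end{enumerate}
\end{theorem}

If the columns have unit length, then $\|\bA(t)\|_{\rm F}=\sqrt n$ and we may take $s=n/\Lambda^2$. This gives the following answer.

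\begin{corollary}\label{cor:answer}
Problem \ref{pr:main} has a positive answer with $c_1=1/100$ and $c_2=1/14$.
\end{corollary}

\subsubsection{Optimality}

\begin{remark}
The dimensions in Theorem \ref{thm:subspaces} have the best possible leading constants as $s\to\infty$ and $\eps\to0$. For an integer $s$, the matrix $\bA=[\bI_s,\dots,\bI_s]$ has unit columns, rank $s$, and $n/\Lambda^2=s$. Hence $m\le s$ is necessary for \eqref{eq:W}. Definition \ref{def:qcc} requires $2m\le n$, so the example $\bA=\bI_s$ shows that the factor $2$ in {\rm (ii)} is necessary as well.
\end{remark}

The next proposition shows that the right-hand side of \eqref{eq:main} cannot be improved by more than a factor of $7$, even if $\bA$ is constant. Its proof is a routine application of random matrix theory and is given in Appendix \ref{app}.

\begin{prop}\label{prop:optimal}
Fix $\eps\in(0,1)$. For every sufficiently large integer $s$, there is a matrix $\bA\in\R^{s\times n}$, with $n=2s$ and $\sr(\bA)=s$, such that $\sigma_{\min}(\bA_{:,S})<\eps\|\bA\|_{\rm F}/\sqrt n$ whenever $|S|\ge M(s,\eps)$.
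\end{prop}

\begin{remark}
The logarithmic term in \eqref{eq:M} matters only when $\eps$ is of order $(\log s)/s$ or smaller. We do not know whether it can be replaced by a constant. Like Problem \ref{pr:main}, our results concern a single real parameter.
\end{remark}

\subsection{Related Work}

\subsubsection{Restricted Invertibility for a Single Matrix}

Vershynin \cite{Ver01} extended the Bourgain--Tzafriri theorem to matrices with arbitrary columns, and Spielman and Srivastava \cite{SS12} gave a barrier function proof with explicit constants. Using interlacing polynomials, Marcus, Spielman and Srivastava \cite{MSS3} showed that for every integer $k\le\sr(\bA)$ there is a $k$-subset $S$ with
\begin{equation}\label{eq:static}
\sigma_{\min}(\bA_{:,S})\ge\Big(1-\sqrt{k/\sr(\bA)}\Big)\cdot\frac{\|\bA\|_{\rm F}}{\sqrt n}.
\end{equation}
For $k=(1-\eps)\sr(\bA)$, the first factor lies between $\eps/2$ and $\eps$. Thus Theorem \ref{thm:main} matches \eqref{eq:static} up to an absolute factor in the singular value and $O(\log s)$ columns.

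Ravichandran \cite{Rav20} approached restricted invertibility through principal submatrices and derivatives of the characteristic polynomial. The two lemmas of Section \ref{sec:prune} are due to him, and we include their proofs. Recent developments include selection with prescribed group cardinalities \cite{CL26} and selection by column exchange \cite{OK26}. All of these results concern one fixed matrix.

\subsubsection{Continuous Matrix Functions}

Dai, Hore, Jiao, Lan and Motakis \cite{Dai20} studied continuous factorizations of the identity through $\bA(t)$. For fixed $\Lambda$, they obtained rank of order $n^{1/3}$. Fan et al.\ \cite{Fan22} improved the dependence on $n$ to a linear one, in the two forms described above. To our knowledge, their order $n/\Lambda^4$ was the best available for the subspaces of Definition \ref{def:qcc}. Theorem \ref{thm:subspaces}(ii) raises it to $n/\Lambda^2$, and Theorem \ref{thm:subspaces}(i) gives subspaces that differ from coordinate subspaces in only one direction.

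\subsubsection{Volume Sampling}

Volume sampling was introduced by Deshpande, Rademacher, Vempala and Wang \cite{DRVW06}. It has been used to bound inverses of column submatrices in \cite{AB13,KO26}, and Proposition \ref{prop:logder} is an estimate of the same kind. Rapid mixing of exchange walks for volume sampling was proved by Anari, Oveis Gharan and Rezaei \cite{AOR16}. We use the spectral gap bound of Anari, Liu, Oveis Gharan and Vinzant \cite{ALOV24}, together with the standard fact that an expander keeps a giant component when a small set is deleted.

\section{Preliminaries}

\subsection{Notations}

The spectral and Frobenius norms are $\|\cdot\|_2$ and $\|\cdot\|_{\rm F}$, and $\sigma_{\min}(\mathbf B):=\min_{\|\bv\|=1}\|\mathbf B\bv\|$. For a symmetric matrix $\bH$, we write $\bH_{S,S}$ for the principal submatrix indexed by $S$ and $\lambda_{\min}(\bH)$ for the least eigenvalue. The least root of a real-rooted polynomial $p$ is $\minroot p$.

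Two $N$-subsets of $[n]$ are \emph{adjacent} if they have exactly $N-1$ common elements. Paths and connected components in a family of $N$-subsets refer to this adjacency. For probability measures on a finite set, $\|\pi-\pi'\|_{\rm TV}:=\max_{\mathcal A}|\pi(\mathcal A)-\pi'(\mathcal A)|$.

\subsection{Interlacing and Real Stability}

A real polynomial in $z_1,\dots,z_N$ is \emph{real stable} if it does not vanish when all the variables lie in the open upper half-plane. In one variable, this means that it is real-rooted. We need two standard facts.

\begin{lemma}[{see \cite{Wag11}}]\label{lem:stable}
If $\bH$ is real symmetric, then $\det[\operatorname{diag}(z_1,\dots,z_N)-\bH]$ is real stable. Applying $\sum_ia_i\partial_{z_i}$ with all $a_i\ge0$, or setting all variables equal, turns a real stable polynomial into a real stable polynomial or into zero.
\end{lemma}

\begin{lemma}[{\cite[Section 4]{MSS1}}]\label{lem:interlace}
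Let $p_1,\dots,p_N$ be real polynomials of the same positive degree with positive leading coefficients, and suppose that all their convex combinations are real-rooted. Then they have a common interlacing, and for some $i$,
\[
\minroot p_i\ge\minroot\,(p_1+\dots+p_N).
\]
\end{lemma}

In \cite{MSS1} the conclusion is stated for the largest root. The form above follows by replacing $x$ with $-x$.

\subsection{The Down-Up Walk}

Let $\mathbf L\in\R^{n\times n}$ be positive definite, and let $\pi$ be the probability measure on the $N$-subsets of $[n]$ with $\pi(T)$ proportional to $\det[\mathbf L_{T,T}]$. One step of the \emph{down-up walk} removes a uniformly random element $i$ from $T$, and then moves to an $N$-set $T'\supset T\setminus\{i\}$ with probability proportional to $\pi(T')$. Its transition matrix $K$ is reversible with respect to $\pi$, and $K(T,T')>0$ only if $T$ and $T'$ are equal or adjacent.

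The generating polynomial of $\pi$ is homogeneous and real stable \cite{BBL09,AOR16}, and hence strongly log-concave. By \cite[Theorem 1.1]{ALOV24}, the down-up walk of every strongly log-concave measure on $N$-subsets has spectral gap at least $1/N$. The resulting Poincar\'e inequality, applied to an indicator function, reads as follows.

\begin{lemma}[\cite{ALOV24}]\label{lem:gap}
For every family $\mathcal A$ of $N$-subsets of $[n]$,
\[
\pi(\mathcal A)\big(1-\pi(\mathcal A)\big)\le N\sum_{T\in\mathcal A}\ \sum_{T'\notin\mathcal A}\pi(T)K(T,T').
\]
\end{lemma}

\section{The Expected Polynomial $P_N(x;\bG)$ and the Giant Component}\label{sec:poly}

Throughout this section, $\bG\in\R^{n\times n}$ is a positive semidefinite matrix with
\begin{equation}\label{eq:normal}
\Tr[\bG]=n\qquad\text{and}\qquad\Tr[\bG^2]\le n^2/s .
\end{equation}
By the Cauchy--Schwarz inequality, these conditions imply $s\le n$.

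\begin{definition}\label{def:P}
For $1\le N\le n$, let
\[
P_N(x;\bG):=\sum_{T\subset[n],\,|T|=N}\det[x\bI_N+\bG_{T,T}].
\]
For $\eta>0$ and an $N$-subset $T$, define
\[
\pi_{\bG}(T):=\frac{\det[\eta\bI_N+\bG_{T,T}]}{P_N(\eta;\bG)}
\qquad\text{and}\qquad
\delta_{\bG}(T):=\eta\cdot\Tr\big[(\eta\bI_N+\bG_{T,T})^{-1}\big].
\]
\end{definition}

Up to normalization and the sign of $x$, the polynomial $P_N$ is the expected characteristic polynomial of a uniformly random principal submatrix. The measure $\pi_{\bG}$ is volume sampling for $\mathbf L=\eta\bI_n+\bG$. The number $\delta_{\bG}(T)$ is a smoothed count of the eigenvalues of $\bG_{T,T}$ below $\eta$.

We first bound the growth of $P_N$ on the positive axis.

\begin{prop}\label{prop:logder}
If $2\le N<s$, then
\[
\frac{\partial_xP_N(x;\bG)}{P_N(x;\bG)}\le\frac{sN}{s-N}\qquad\text{for all }x>0.
\]
\end{prop}

\begin{proof}
Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $\bG$, and put $\mu_i=\lambda_i+x>0$. Let $E_j$ be the $j$-th elementary symmetric polynomial in $\mu_1,\dots,\mu_n$, and let $E_j^{(i)}$ be the same polynomial with $\mu_i$ omitted. Then $P_N(x;\bG)=E_N$ and $\partial_xP_N(x;\bG)=(n-N+1)E_{N-1}$. With $q:=E_N/E_{N-1}$, the ratio in question is thus at most $n/q$.

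Newton's inequalities give $E_N^{(i)}E_{N-2}^{(i)}\le(E_{N-1}^{(i)})^2$. Since $E_j=E_j^{(i)}+\mu_iE_{j-1}^{(i)}$, we obtain
\[
E_NE_{N-2}^{(i)}
=\big(E_N^{(i)}+\mu_iE_{N-1}^{(i)}\big)E_{N-2}^{(i)}
\le E_{N-1}^{(i)}\big(E_{N-1}^{(i)}+\mu_iE_{N-2}^{(i)}\big)
=E_{N-1}^{(i)}E_{N-1}.
\]
Hence $E_{N-2}^{(i)}\le E_{N-1}^{(i)}/q$, and so $E_{N-1}\le(1+\mu_i/q)E_{N-1}^{(i)}$. Inserting this into the identity $NE_N=\sum_i\mu_iE_{N-1}^{(i)}$ and dividing by $E_N$ yields
\[
N\ \ge\ \sum_{i=1}^n\frac{\mu_i}{q+\mu_i}
\ \ge\ \sum_{i=1}^n\frac{\lambda_i}{q+\lambda_i}
\ \overset{(a)}{\ge}\ \frac{(\Tr[\bG])^2}{q\Tr[\bG]+\Tr[\bG^2]}
\ \overset{(b)}{\ge}\ \frac{n}{q+n/s}.
\]
Here $(a)$ is the Cauchy--Schwarz inequality and $(b)$ uses \eqref{eq:normal}. Therefore $q/n\ge1/N-1/s$, which proves the claim.
\end{proof}

From now on, we assume that $M(s,\eps)\ge1$ and fix the parameters
\begin{equation}\label{eq:param}
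N:=\Big\lfloor\Big(1-\frac\eps2\Big)s\Big\rfloor,\qquad
\eta:=\frac{\eps^2}{24},\qquad
h:=\frac{\eps s}{8}+\log_2(8s),\qquad
\ell:=\lfloor2h\rfloor .
\end{equation}
They satisfy
\begin{equation}\label{eq:count}
N-1-2\ell\ \ge\ \Big(1-\frac\eps2\Big)s-2-\frac{\eps s}{2}-4\log_2(8s)\ =\ M(s,\eps)\ \ge\ 1 .
\end{equation}
In particular, $2\le N<s$ and $\ell<N$. We call an $N$-subset $T$ \emph{admissible for $\bG$} if $\delta_{\bG}(T)\le h$.

\begin{prop}\label{prop:tail}
The $N$-subsets that are not admissible for $\bG$ have total $\pi_{\bG}$-measure at most $1/(8N)$.
\end{prop}

\begin{proof}
Let $\nu_1,\dots,\nu_N\ge0$ be the eigenvalues of $\bG_{T,T}$. Since $2^u\le1+u$ for $u\in[0,1]$,
\[
2^{\delta_{\bG}(T)}\le\prod_{j=1}^N\Big(1+\frac{\eta}{\eta+\nu_j}\Big)
=\frac{\det[2\eta\bI_N+\bG_{T,T}]}{\det[\eta\bI_N+\bG_{T,T}]}.
\]
The denominator cancels when we average with respect to $\pi_{\bG}$. Our choice of $N$ gives $sN/(s-N)\le2s/\eps$, so integrating the bound of Proposition \ref{prop:logder} over $[\eta,2\eta]$ shows that
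\[
\sum_T\pi_{\bG}(T)\,2^{\delta_{\bG}(T)}
\le\frac{P_N(2\eta;\bG)}{P_N(\eta;\bG)}
\le\exp\Big(\frac{2s\eta}{\eps}\Big)
=\exp\Big(\frac{\eps s}{12}\Big)\le2^{\eps s/8}.
\]
By Markov's inequality, the probability that $\delta_{\bG}(T)>h$ is at most $1/(8s)\le1/(8N)$.
\end{proof}

\begin{prop}\label{prop:giant}
The family of sets that are admissible for $\bG$ has a connected component $\mathcal C(\bG)$ with $\pi_{\bG}(\mathcal C(\bG))>3/4$.
\end{prop}

\begin{proof}
Write $\pi=\pi_{\bG}$, and let $\mathcal B$ be the family of sets that are not admissible. Let $\mathcal A$ be any union of components of the admissible family. A step of the down-up walk that leaves $\mathcal A$ must enter $\mathcal B$. By Lemma \ref{lem:gap}, the stationarity of $\pi$, and Proposition \ref{prop:tail},
\[
\pi(\mathcal A)\big(1-\pi(\mathcal A)\big)
\le N\sum_{T'\in\mathcal B}\sum_T\pi(T)K(T,T')
=N\pi(\mathcal B)\le\frac18 .
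\]
It follows that $\pi(\mathcal A)\notin[1/4,3/4]$.

If no component had measure above $3/4$, then each component would have measure below $1/4$. Their total measure is at least $7/8$. Adding them one at a time, we would reach a union with measure in $[1/4,1/2]$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:main} via Interlacing Polynomials}\label{sec:main}

An admissible set may still consist of linearly dependent columns. We first show that it becomes well invertible once $\ell$ of its elements are deleted, and then we prove Theorem \ref{thm:main}.

\subsection{Removal of the Small Eigenvalues}\label{sec:prune}

\begin{lemma}[\cite{Rav20}]\label{lem:select}
Let $\bH\in\R^{N\times N}$ be symmetric, and let $0\le r<N$. There is a set $S\subset[N]$ of size $N-r$ such that
\[
\lambda_{\min}(\bH_{S,S})\ge\minroot\ \partial_x^{\,r}\det[x\bI_N-\bH].
\]
\end{lemma}

\begin{proof}
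We use induction on $r$, the case $r=0$ being trivial. Let $r\ge1$. Let $\bH^{(i)}$ be $\bH$ with its $i$-th row and column removed, and put $p_i:=\partial_x^{\,r-1}\det[x\bI_{N-1}-\bH^{(i)}]$. For any real numbers $a_1,\dots,a_N$,
\[
\sum_{i=1}^Na_ip_i(x)=\partial_x^{\,r-1}\bigg(\Big(\sum_{i=1}^Na_i\partial_{z_i}\Big)\det[\operatorname{diag}(z_1,\dots,z_N)-\bH]\,\Big|_{z_1=\dots=z_N=x}\bigg).
\]
By Lemma \ref{lem:stable}, every convex combination of the $p_i$ is real-rooted. Taking all $a_i=1$ gives $\sum_ip_i=\partial_x^{\,r}\det[x\bI_N-\bH]$. Lemma \ref{lem:interlace} provides an index $i$ with $\minroot p_i\ge\minroot\sum_jp_j$. It remains to apply the induction hypothesis to $\bH^{(i)}$.
\end{proof}

For a real-rooted polynomial $p$ with roots $\nu_j$ and for $b<\minroot p$, consider the barrier function
\[
\Phi_p(b):=-\frac{p'(b)}{p(b)}=\sum_j\frac1{\nu_j-b}.
\]

\begin{lemma}[\cite{Rav20}]\label{lem:barrier}
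Let $p$ be real-rooted of degree at least $2$. Suppose that $b<\minroot p$ and $\Phi_p(b)\le\alpha$. Then $b':=b+1/\alpha$ satisfies $b'<\minroot p'$ and $\Phi_{p'}(b')\le\alpha$.
\end{lemma}

\begin{proof}
The sum $\Phi_p(b)$ has at least two positive terms, so each term is less than $\alpha$. Hence $b'<\minroot p\le\minroot p'$. Put $u_j=1/(\nu_j-b')>0$, $X=\sum_ju_j$ and $Y=\sum_ju_j^2$. At the point $b'$ we have $p'/p=-X$ and $p''/p=X^2-Y$, so that $\Phi_{p'}(b')=(X^2-Y)/X$. By the Cauchy--Schwarz inequality,
\[
\alpha\ge\Phi_p(b)=\sum_j\frac{u_j}{1+u_j/\alpha}\ge\frac{X^2}{X+Y/\alpha}.
\]
Thus $X^2-Y\le\alpha X$, as required.
\end{proof}

\begin{prop}\label{prop:prune}
If $T$ is admissible for $\bG$, then there is a set $S\subset T$ with $|S|=N-\ell$ and $\lambda_{\min}(\bG_{S,S})\ge\eta$.
\end{prop}

\begin{proof}
Let $p(x)=\det[x\bI_N-\bG_{T,T}]$ and $\alpha=h/\eta$. Admissibility means that $\Phi_p(-\eta)\le\alpha$. Since $\ell<N$, we can apply Lemma \ref{lem:barrier} $\ell$ times. We find that $b=-\eta+\ell/\alpha$ lies below all roots of $\partial_x^\ell p$, and that $\Phi_{\partial_x^\ell p}(b)\le\alpha$. Each root is therefore at distance at least $1/\alpha$ from $b$. As $\ell+1\ge2h$, we get
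\[
\minroot\ \partial_x^\ell p\ \ge\ -\eta+\frac{(\ell+1)\eta}{h}\ \ge\ \eta .
\]
Lemma \ref{lem:select}, with $\bH=\bG_{T,T}$ and $r=\ell$, completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Set
\[
\bG(t):=\frac{n}{\|\bA(t)\|_{\rm F}^2}\,\bA(t)^{\rm T}\bA(t).
\]
This matrix satisfies \eqref{eq:normal} and depends continuously on $t$. Since $\eta>0$, the measure $\pi_t:=\pi_{\bG(t)}$ is also continuous in $t$. By uniform continuity on compact intervals, there is a partition $(\tau_j)$ of $\R$ such that
\begin{equation}\label{eq:fine}
\|\bG(t)-\bG(\tau_j)\|_2\le\frac\eta2
\quad\text{and}\quad
\|\pi_t-\pi_{\tau_j}\|_{\rm TV}\le\frac12
\qquad\text{for all }t\in[\tau_j,\tau_{j+1}].
\end{equation}

Let $\mathcal C_j:=\mathcal C(\bG(\tau_j))$ be the component given by Proposition \ref{prop:giant}. We have $\pi_{\tau_j}(\mathcal C_j)>3/4$, and \eqref{eq:fine} gives
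\[
\pi_{\tau_j}(\mathcal C_{j-1})\ge\pi_{\tau_{j-1}}(\mathcal C_{j-1})-\frac12>\frac14 .
\]
So for every $j$ we can choose a set $B_j\in\mathcal C_{j-1}\cap\mathcal C_j$.

Both $B_j$ and $B_{j+1}$ lie in $\mathcal C_j$, so there is a finite path in $\mathcal C_j$ from $B_j$ to $B_{j+1}$. Divide $[\tau_j,\tau_{j+1}]$ into as many equal subintervals as this path has sets, and assign the sets to the subintervals in order. Doing so for every $j$, we obtain a partition $(t_k)$ of $\R$ and an $N$-set $T_k$ for each interval $[t_k,t_{k+1}]$, with the following properties.
\begin{enumerate}[(a)]
\item The sets $T_k$ and $T_{k+1}$ are equal or adjacent.
\item If $[t_k,t_{k+1}]\subset[\tau_j,\tau_{j+1}]$, then $T_k$ is admissible for $\bG(\tau_j)$.
\end{enumerate}

By (b) and Proposition \ref{prop:prune}, there is a set $S_k\subset T_k$ of size $N-\ell$ with $\lambda_{\min}(\bG(\tau_j)_{S_k,S_k})\ge\eta$. For $t\in[t_k,t_{k+1}]$, it follows from \eqref{eq:fine} that
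\[
\frac{n}{\|\bA(t)\|_{\rm F}^2}\cdot\sigma_{\min}\big(\bA(t)_{:,S_k}\big)^2
=\lambda_{\min}\big(\bG(t)_{S_k,S_k}\big)\ge\frac\eta2=\frac{\eps^2}{48}>\Big(\frac\eps7\Big)^2 .
\]
This is \eqref{eq:main}. Finally, (a) and \eqref{eq:count} give
\[
|S_k\cap S_{k+1}|\ge|T_k\cap T_{k+1}|-2\ell\ge N-1-2\ell\ge M(s,\eps).\qedhere
\]
\end{proof}

\section{Continuous Families of Subspaces: Proof of Theorem \ref{thm:subspaces}}

\begin{proof}[Proof of Theorem \ref{thm:subspaces}]
Take $(t_k)$ and $(S_k)$ from Theorem \ref{thm:main}. In both constructions below, the columns of $\bW(t)$ are orthonormal and supported in $S_k$ for $t\in[t_k,t_{k+1}]$. Hence \eqref{eq:W} follows from \eqref{eq:main}.

(i) For each $k$, choose an $m$-set $R_k\subset S_{k-1}\cap S_k$. Then $R_k\cup R_{k+1}\subset S_k$. Pair the elements $i\in R_k\setminus R_{k+1}$ with the elements $j\in R_{k+1}\setminus R_k$, and give each pair its own subinterval of $[t_k,t_{k+1}]$. On that subinterval, move the column $\be_i$ to $\be_j$ along
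\[
\sqrt{1-\lambda}\,\be_i+\sqrt\lambda\,\be_j,\qquad 0\le\lambda\le1,
\]
and keep the other columns fixed. If $R_k=R_{k+1}$, keep all columns fixed. This procedure carries any ordering of $\{\be_i\}_{i\in R_k}$ continuously to an ordering of $\{\be_j\}_{j\in R_{k+1}}$, and it can be run backwards. Starting from an arbitrary ordering at $t_0$ and proceeding in both directions defines $\bW$ on $\R$.

(ii) Choose an $m$-set $R_0\subset S_{-1}\cap S_0$. Every overlap $S_{k-1}\cap S_k$ has at least $2m$ elements. Working outwards from $k=0$, we can thus choose $m$-sets $R_k\subset S_{k-1}\cap S_k$ with $R_k\cap R_{k+1}=\emptyset$ for all $k$. Write $R_k=\{i_1<\dots<i_m\}$ and $R_{k+1}=\{j_1<\dots<j_m\}$. For $t\in[t_k,t_{k+1}]$, let the $l$-th column of $\bW(t)$ be
\[
\sqrt{1-\lambda}\,\be_{i_l}+\sqrt\lambda\,\be_{j_l},
\qquad\text{where }\lambda=\frac{t-t_k}{t_{k+1}-t_k}.
\]
These columns have unit length and disjoint supports inside $S_k$. The two definitions at each point $t_k$ agree, so $\bW$ is continuous. Its range has the form required by Definition \ref{def:qcc}.
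\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:answer}]
Let $s=n/\Lambda^2$. If $s\le100$, take $U(t)=\operatorname{span}\{\be_1\}$, on which $\bA(t)$ is an isometry. If $s>100$, take $\eps=1/2$ and $m=\lceil s/100\rceil$. Then
\[
M(s,1/2)-2m\ge0.48\,s-4\log_2s-16 .
\]
The right-hand side is increasing for $s\ge100$ and exceeds $5$ at $s=100$. Since $\sr(\bA(t))\ge s$ and $\|\bA(t)\|_{\rm F}=\sqrt n$, Theorem \ref{thm:subspaces}(ii) applies with the lower bound $1/14$. We let $U(t)$ be the range of $\bW(t)$.
\end{proof}

\appendix

\section{Appendix: Proof of Proposition \ref{prop:optimal}}\label{app}

We use two known facts about a Haar distributed matrix $\mathbf O\in SO(n)$.
\begin{enumerate}[(i)]
\item Let $\mathbf B$ be an $s\times m$ block of $\mathbf O$, where $s/n\to a$ and $m/n\to b$, with $0<b<a$ and $a+b<1$. The expected eigenvalue distribution of $\mathbf B^{\rm T}\mathbf B$ converges weakly to a law with support $[r_-,r_+]$, where $r_\pm=\big(\sqrt{a(1-b)}\pm\sqrt{b(1-a)}\big)^2$ \cite{Wac80}.
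\item If $F$ is $L$-Lipschitz with respect to the Frobenius norm, then for every $u>0$ we have $\mathbb P\{F(\mathbf O)\le\mathbb EF-u\}\le\exp\big(-(n-2)u^2/(24L^2)\big)$ \cite[Theorem 5.17]{Mec19}.
\end{enumerate}

\begin{proof}[Proof of Proposition \ref{prop:optimal}]
Let $n=2s$ and $m=\lceil M(s,\eps)\rceil$, and let $\bA$ consist of the first $s$ rows of $\mathbf O$. Then $\sr(\bA)=s$ and $\|\bA\|_{\rm F}^2/n=1/2$. Fact (i) applies with $a=1/2$ and $b=(1-\eps)/2$, and
\[
r_-=\frac{1-\sqrt{1-\eps^2}}{2}<\frac{\eps^2}{2}.
\]
Put $\varphi(x)=\max\{\eps^2/2-x,0\}$. For an $m$-set $S$, let $F_S(\mathbf O)=\Tr\big[\varphi\big((\bA_{:,S})^{\rm T}\bA_{:,S}\big)\big]$. By (i), there is a constant $c=c(\eps)>0$ such that $\mathbb EF_S\ge cm$ for all large $s$. By the Hoffman--Wielandt inequality, $F_S$ is $2\sqrt m$-Lipschitz. Fact (ii) then gives
\[
\mathbb P\{F_S=0\text{ for some $m$-set }S\}\le4^s\exp\Big(-\frac{(2s-2)c^2m}{96}\Big),
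\]
which is less than $1$ for large $s$. So for some $\mathbf O$, every $m$-set $S$ has $F_S>0$, that is, $\sigma_{\min}(\bA_{:,S})^2<\eps^2/2=\eps^2\|\bA\|_{\rm F}^2/n$. The same bound holds for larger sets, because adding columns cannot increase $\sigma_{\min}$.
\end{proof}

\end{document}
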